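# On the Einstein–Boltzmann system for Fermi–Dirac statistics.

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-gravitating gas with collisions is described by the Einstein–Boltzmann system. To our knowledge, its global theory for large data has been confined to spatially homogeneous spacetimes. This paper treats massive fermions in inhomogeneous spacetimes with surface symmetry, for a class of kernels that includes all bounded scattering amplitudes. For plane or hyperbolic symmetry and a nonnegative cosmological constant, expanding data of arbitrary size have a unique smooth development, which is future geodesically complete. An extension principle is also obtained, valid in spherical symmetry as well.

*Key words:* Einstein–Boltzmann system, Fermi–Dirac statistics, Bony functional, global existence, geodesic completeness.

## 1. Fermions in general relativity and the Boltzmann equation.

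In [AN], Arkeryd and Nouri studied a Boltzmann equation with an exclusion principle in a periodic slab, with three-dimensional velocities. A central estimate there (Lemma 4.2 of [AN]) divides the collisions according to the relative velocity. The Bony functional [B, C] controls collisions at large relative velocity, and the bound given by exclusion controls those at small relative velocity. Here this idea is applied to a gas that generates its own gravitational field.

We first recall the model (see [A, CK]). The particles have unit mass. In an orthonormal frame their momenta are $p\in\mathbb R^3$, with $p^0=\sqrt{1+|p|^2}$ and invariant measure $d\mu=dp/p^0$. The metric $g$ and the occupation number $f\in[0,1]$ satisfy

$$G_{\alpha\beta}+\Lambda g_{\alpha\beta}=T_{\alpha\beta},\qquad T^{\alpha\beta}=\int f\,p^\alpha p^\beta d\mu,\qquad \frac{df}{d\tau}=Q(f), \tag{1.1}$$

where $d/d\tau$ is the derivative along the geodesic flow. The collision operator is

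$$Q(f)(p)=\int_{\mathbb R^3\times S^2}W(s,\theta)\big(f'f'_*(1-f)(1-f_*)-ff_*(1-f')(1-f'_*)\big)\,d\omega\,d\mu(q). \tag{1.2}$$

Here $f_*,f',f'_*$ denote $f(q),f(p'),f(q')$, and $s=2(1+p^0q^0-p\cdot q)$. In a centre of momentum frame, $p,q,p',q'$ have energy $\sqrt s/2$ and spatial parts $\ell n,-\ell n,\ell\omega,-\ell\omega$, with $|n|=1$, $\ell^2=s/4-1$ and $\cos\theta=n\cdot\omega$. The operator $Q$ commutes with Lorentz transformations and satisfies $\int Q(f)p^\alpha d\mu=0$. Consequently $T$ is divergence free.

We consider metrics with surface symmetry,

$$g=h+r^2\gamma_K,\qquad h=e^{2\eta}(-dt^2+dx^2),$$

where $\eta$ and $r>0$ depend on $(t,x)$, and $\gamma_K$ is a metric of curvature $K\in\{-1,0,1\}$ on a compact surface. Write $p=(p^1,p_\perp)$ and $v=p/p^0=(v_1,v_\perp)$. The function $f(t,x,p)$ depends on $p_\perp$ only through $|p_\perp|$. With $\Omega_i=p^0\partial_{p^i}$, the Boltzmann equation reads

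$$Xf=\frac{e^\eta}{p^0}Q(f),\qquad X=\partial_t+v_1\partial_x+\sum_{i=1}^3F_i\Omega_i, \tag{1.3}$$

$$F_1=-\eta_x-v_1\eta_t+\frac{r_x}{r}|v_\perp|^2,\qquad F_\perp=-\frac{r_t+v_1r_x}{r}\,v_\perp .$$

Up to rotations of $p_\perp$, the characteristics of $X$ are the timelike geodesics, with $d\tau=e^\eta dt/p^0$. The components of the Einstein tensor along $h$ and along the surfaces are

$$G_{ab}=-\frac2r\nabla_a\nabla_br+\Big(\frac2r\Box_hr+\frac{|\nabla r|^2-K}{r^2}\Big)h_{ab},\qquad G_{AB}=\Big(\frac{\Box_hr}{r}+\Box_h\eta\Big)g_{AB}. \tag{1.4}$$

Set $R=r^2$, $\xi=2\eta+\log r$, $\partial_\pm=\partial_t\pm\partial_x$ and $\square=\partial_+\partial_-$. The $h$-trace and the surface components of the Einstein equations are equivalent to

$$\square R=e^{2\eta}(RA+2\Lambda R-2K),\qquad \square\xi=e^{2\eta}\Big(\Lambda+\frac KR-\frac A2-B\Big), \tag{1.5}$$

where $A=\int f(1+|p_\perp|^2)d\mu$ and $B=\int f|p_\perp|^2d\mu$. The remaining components are the constraints

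$$\partial_\pm\big(e^{-\xi}\partial_\pm R\big)=-r\int f\,(p^0\mp p^1)^2d\mu. \tag{1.6}$$

For classical statistics, local solutions of the Einstein–Boltzmann system were constructed in [BC], and global spatially homogeneous ones in [ND, LN]. For quantum statistics in Minkowski space, the homogeneous equation was studied in [EMV] and solutions near equilibrium in [BJY].

Without collisions, surface symmetric spacetimes with large data are well understood. Global existence is due to Rein [R] and Andréasson, Rein and Rendall [ARR], completeness for $\Lambda>0$ to Tchapnda and Rendall [TR], and extension principles to Dafermos and Rendall [DR1, DR2]. These proofs use that $f$ and $r|p_\perp|$ are constant along particle paths, and that the momentum support is bounded. Collisions destroy these properties.

The closest large data results with collisions concern non-relativistic gases without gravitation. They are those of Dolbeault [D] and of [AN], of Golding and Henderson [GH] for the Landau–Fermi–Dirac equation, and of Zhu [Z] for classical hard spheres in one space dimension. The last paper also integrates a one-dimensional flux along characteristics to obtain pointwise bounds.

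## 2. The main results.

The kernel is measurable and satisfies

$$0\le W(s,\theta)\le W_0\,s^\nu\qquad\text{for some }0\le\nu<\tfrac16. \tag{2.1}$$

Fix $k>4$ and set $|\varphi|_k=\sup_p(p^0)^k|\varphi(p)|$. The letter $\Gamma$ denotes a product of $|\Gamma|$ of the fields $\partial_x,\Omega_1,\Omega_2,\Omega_3$.

**Definition 1.** A regular solution is a smooth solution $(\xi,R,f)$ of (1.3), (1.5), (1.6) with $R>0$ and $0\le f\le1$, such that $|\Gamma f(t,x,\cdot)|_k$ is locally bounded for every $\Gamma$. Regular data are values of $(\xi,\xi_t,R,R_t,f)$ at $t=0$ with the same properties, which satisfy (1.6) when $R_{tt}$ is computed from (1.5).

**Theorem 2.1.** *Assume (2.1), $K\le0$ and $\Lambda\ge0$. Let regular data be periodic in $x$ and expanding, that is, $R_t>|R_x|$. Then there is a unique periodic regular solution on a region $\{0\le t<H(x)\}$, $H\le\infty$, such that $r\to\infty$ along every future inextendible causal curve. The gradient of $r$ is timelike, and all timelike and null geodesics are future complete.*

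**Theorem 2.2.** *Assume (2.1), and let $K\in\{-1,0,1\}$ and $\Lambda\in\mathbb R$. Let $(\xi,R,f)$ be a regular solution on*
$$\Delta=\{(t,x);\ 0\le t<T,\ |x-x_0|\le T-t\},$$
*with*
$$\inf_\Delta r\ge r_0>0,\qquad \int_\Delta e^{2\eta}dtdx\le V<\infty. \tag{2.2}$$
*Then $\xi$, $R$, their derivatives of every order, and the quantities $|\partial_t^l\Gamma f|_k$ are bounded on $\Delta$. The bounds depend only on the data on the base of $\Delta$ and on upper bounds for $T$, $1/r_0$, $V$. In particular, the solution extends regularly to the vertex.*

**Remarks.**

There is no restriction on the size of the data, and both $f_0=0$ and $f_0=1$ may hold on open sets. For example, take any regular periodic $f_0$ such that $j=\int f_0p^0p^1d\mu$ has mean zero, and let $\rho=\int f_0(p^0)^2d\mu$. Expanding data are then given by $R=R_t=1$, $(e^{-\xi})_x=2j$ and $\xi_t=2e^\xi(\rho+\Lambda-K)$.

In terms of the invariant scattering amplitude $\mathcal M$, the kernel is a multiple of $\sqrt{1-4/s}\,|\mathcal M|^2$. Thus (2.1) covers all bounded amplitudes, such as the tree level exchange of a massive scalar. No cut-off is made at small relative velocities, and $W$ need not be integrable in $q$.

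Theorem 2.2 is the collisional counterpart of the extension principle of [DR2]. Being local, it also applies to spherical collapse away from the centre.

The proof needs the bound $f\le1$ and the restriction $\nu<1/6$. It does not cover classical or Bose–Einstein statistics, nor constant cross-sections ($\nu=1$).

The flat Bony functional rests on conservation of energy and momentum, and is not directly available here. In its place, the Einstein equations bound an interaction integral along every geodesic. Section 3 uses exclusion to compare the gain term with the integrand, and Section 4 bounds the integral. Section 5 combines the two estimates. The Cauchy problem is solved in Section 6, and completeness is proved in Section 7.

## 3. Preliminaries on the collision operator.

The bracket in (1.2) is even in $\omega$, so we may assume that $W=0$ for $\theta>\pi/2$. For $\varphi\ge0$ let

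$$\mathcal N[\varphi](p)=\int\varphi(q)\,(p^0q^0)^\nu d\mu(q).$$

The first lemma uses relativistic versions of the regular and singular changes of variables of [ADVW].

**Lemma 3.1.** *For $\varphi,\psi\ge0$,*

$$(p^0)^k\int W\varphi(p')\psi(q')\,d\omega\,d\mu(q)\le C\big(|\varphi|_k\,\mathcal N[\psi](p)+|\psi|_k\,\mathcal N[\varphi](p)\big).$$

*Proof of Lemma 3.1.* Let $\lambda=\sin^2(\theta/2)\le1/2$. Then $d\omega=2\,d\lambda\,d\phi$, where $\phi$ is the azimuth.

Transforming from the centre of momentum frame gives

$$p^0=a-b\cdot n,\qquad p'^0=a-b\cdot\omega,\qquad q'^0=a+b\cdot\omega,$$

for some $a>0$ and $b\in\mathbb R^3$ with $|b|\le a$. Write $n=\cos\theta\,\omega+\sin\theta\,e$ with $e\perp\omega$. Since $|b\cdot e|^2\le a^2-(b\cdot\omega)^2=p'^0q'^0$,

$$p^0\le(1-\lambda)p'^0+\lambda q'^0+2\sqrt{\lambda p'^0q'^0}\le2(p'^0+\lambda q'^0).$$

Hence

$$(p^0)^k\varphi(p')\psi(q')\le C\big(|\varphi|_k\,\psi(q')+\lambda^k|\psi|_k\,\varphi(p')\big). \tag{3.1}$$

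Now pass to the rest frame of $p$, and let $E,E',E'_*$ be the energies of $q,p',q'$ in that frame. They satisfy

$$E'-1=\lambda(E-1),\qquad E'_*-1=(1-\lambda)(E-1),\qquad s\le4E,$$

and $d\mu(q)$ is the product of $\sqrt{E^2-1}\,dE$ with the surface measure on $S^2$. Fix $\lambda$ and $E$. By rotation invariance, integration over the direction of $q$ and over $\phi$ distributes the direction of $p'$ uniformly. Moreover,

$$E\le E'/\lambda,\qquad \sqrt{E^2-1}\,dE\le\lambda^{-2}\sqrt{E'^2-1}\,dE'.$$

In the original frame $E'\le2p^0p'^0$. Therefore

$$\int s^\nu\varphi(p')\,d\phi\,d\mu(q)\le C\lambda^{-2-\nu}\mathcal N[\varphi](p).$$

The same bound holds for $\psi(q')$, with $1-\lambda\ge1/2$ in place of $\lambda$. Insert both bounds in (3.1) and integrate in $\lambda$. $\blacksquare$

Write $Q(f)=(1-f)Q^+(f)-fQ^-(f)$, where

$$Q^+(f)=\int Wf'f'_*(1-f_*)\,d\omega\,d\mu(q),\qquad Q^-(f)=\int Wf_*(1-f')(1-f'_*)\,d\omega\,d\mu(q).$$

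After expansion, each monomial in $Q(f)$ contains $f'f'_*$ or $ff_*$. Let $M(\varphi_1,\dots,\varphi_m)$ be the multilinear operator associated with one of these monomials.

**Lemma 3.2.** *It holds that*

$$\Big|\frac{M(\varphi_1,\dots,\varphi_m)}{p^0}\Big|_k\le C\prod_l|\varphi_l|_k,\qquad \Omega_iM(\varphi_1,\dots,\varphi_m)=\sum_lM(\varphi_1,\dots,\Omega_i\varphi_l,\dots,\varphi_m).$$

*The second formula requires $|\varphi_l|_k$ and $|\Omega_i\varphi_l|_k$ to be finite.*

*Proof of Lemma 3.2.* Estimate the pair $f'f'_*$ by Lemma 3.1, or the pair $ff_*$ by $s\le6p^0q^0$, and bound any further factor by its supremum. Since $\mathcal N[|\varphi|]\le C(p^0)^\nu|\varphi|_k$, the inequality follows.

The field $\Omega_i$ generates a group of boosts $L_\delta$, and

$$M(\varphi_1,\dots,\varphi_m)\circ L_\delta=M(\varphi_1\circ L_\delta,\dots,\varphi_m\circ L_\delta).$$

For $|\delta|\le1$, a boost changes energies by a bounded factor. So this identity can be differentiated at $\delta=0$ by dominated convergence. $\blacksquare$

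The next lemma carries out the splitting of [AN]. Let $\varepsilon=\frac13-2\nu>0$.

**Lemma 3.3.** *Fix $p$ and $\kappa\geq 1$, and assume $0\le f(q)\le\min\{1,(\kappa p^0/q^0)^k\}$ for all $q$. Then, with $v_1=p^1/p^0$,*

$$\frac{\mathcal N[f](p)}{p^0}\le\frac{C_\kappa}{(p^0)^{\varepsilon}}\big(1+\mathcal B\big),\qquad \mathcal B:=\int f(q)\,(q^1-v_1q^0)^2d\mu(q).$$

*Proof of Lemma 3.3.* Put $y=q^0/p^0$ and $\delta=(p^0)^{-1/3}$. The left side equals $(p^0)^{2\nu-1}\int fy^\nu d\mu$.

The set where $|q^1-v_1q^0|\ge\delta y^{\nu/2}$ contributes at most

$$(p^0)^{2\nu-1}\delta^{-2}\mathcal B=(p^0)^{-\varepsilon}\mathcal B.$$

Its complement meets the sphere of radius $|q|$ in a zone of area at most $4\pi|q|\delta y^{\nu/2}$. Since $|q|\,d|q|/q^0=p^0dy$, the complement contributes at most

$$4\pi\delta\,(p^0)^{2\nu}\int_0^\infty y^{3\nu/2}\min\{1,(\kappa/y)^k\}\,dy=C_\kappa(p^0)^{-\varepsilon}.\qquad\blacksquare$$

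## 4. Control of the metric and a Bony type estimate.

In Sections 4 and 5 the hypotheses of Theorem 2.2 are in force, and constants depend only on the quantities listed there. Lemmas 4.1 and 4.2 follow the treatment of collisionless matter in [DR1, DR2]. They use only the sign of $f$.

**Lemma 4.1.** *On $\Delta$,*

$$|\xi|+|\eta|+|\log r|+|r_t|+|r_x|\le C,\qquad \int_\Delta|\square\xi|\,dtdx\le C.$$

*Proof of Lemma 4.1.* By d'Alembert's formula, a function differs from the free wave with the same data by half the integral of its d'Alembertian over the backward light cone. From (1.5) and (2.2), $\square\xi\le Ce^{2\eta}$. Hence $\xi\le C$, and $e^{2\eta}=e^\xi/r\le C$.

By (1.6), $e^{-\xi}\partial_\pm R$ is nonincreasing along $\partial_\pm$. Thus $\partial_\pm R\le C$ and $R\le C$. Now (1.5) gives $\partial_\mp\partial_\pm R\ge-C$, so that $\partial_\pm R\ge-C$.

D'Alembert's formula for the bounded function $R$ then yields $\int_\Delta e^{2\eta}A\le C$. Since $0\le B\le A$, the integral of $|\square\xi|$ is bounded, and so is $|\xi|$. $\blacksquare$

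A characteristic $(x(t),p(t))$ of $X$ has $|\dot x|=|v_1|<1$. Followed backwards from a point of $\Delta$, it remains in $\Delta$ and reaches $t=0$.

**Lemma 4.2.** *There is a constant $C_1\geq 1$ such that $p^0(t_1)\le C_1p^0(t_2)$ for any two times on any characteristic in $\Delta$.*

*Proof of Lemma 4.2.* Let $p^\pm=p^0\pm p^1$. By (1.3),

$$\frac{d}{dt}\log p^\pm=\mp(\eta_x+v_1\eta_t)-\frac{\partial_\mp r}{r}\,\frac{|p_\perp|^2}{p^0p^\pm}.$$

Since $|p_\perp|^2\le p^+p^-\le2p^0p^\pm$, Lemma 4.1 shows that the right side equals $\mp\frac12(\xi_x+v_1\xi_t)+O(1)$.

It is therefore enough to bound the integral of the form $\xi_x\,dt+\xi_t\,dx$ along the curve between times $0$ and $t$. The differential of this form is $\square\xi\,dt\wedge dx$. Apply Green's formula on

$$\{(t',x');\ 0\le t'\le t,\ x(t')\le x'\le x(t)+t-t'\}\subset\Delta.$$

On the null side the form equals $-d\xi$, and on the base it is given by the data. These two boundary terms and the interior term are bounded by Lemma 4.1. Hence $\log p^\pm(t)-\log p^\pm(0)$ is bounded, and $2p^0=p^++p^-$ gives the result. $\blacksquare$

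**Lemma 4.3.** *Along any causal geodesic with affine parameter $\tau$ and tangent $p$,*

$$\frac{d^2r}{d\tau^2}=-\frac r2(p^0)^2\mathcal B+\frac{m_\perp^2}{2r}\big(|\nabla r|^2-K+\Lambda r^2\big)+\frac{|\nabla r|^2}{r}|p_\perp|^2, \tag{4.1}$$

*where $m_\perp^2=(p^0)^2-(p^1)^2$. Along any characteristic in $\Delta$,*

$$\int_0^t\mathcal B\,dt'\le C. \tag{4.2}$$

*Proof of Lemma 4.3.* Let $e_0=e^{-\eta}\partial_t$ and $e_1=e^{-\eta}\partial_x$. The vectors $\bar p=p^0e_0+p^1e_1$ and $\tilde p=p^1e_0+p^0e_1$ satisfy

$$h(\tilde p,\tilde p)=m_\perp^2,\qquad m_\perp^2\,\Box_hr=\nabla^2r(\tilde p,\tilde p)-\nabla^2r(\bar p,\bar p),\qquad T(\tilde p,\tilde p)=(p^0)^2\mathcal B.$$

Evaluating the Einstein equations on $(\tilde p,\tilde p)$ by means of (1.4) gives

$$(p^0)^2\mathcal B=-\frac2r\nabla^2r(\bar p,\bar p)+m_\perp^2\Big(\frac{|\nabla r|^2-K}{r^2}+\Lambda\Big).$$

For a warped product, $d^2r/d\tau^2=\nabla^2r(\bar p,\bar p)+r^{-1}|\nabla r|^2|p_\perp|^2$. This proves (4.1).

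On a characteristic in $\Delta$, Lemma 4.1 gives $|dr/d\tau|\le Cp^0$, and by (4.1),

$$p^0\mathcal B\le-\frac{2}{re^\eta}\,\frac{d}{dt}\frac{dr}{d\tau}+Cp^0.$$

Multiply by $re^\eta$, which lies between two positive constants, and integrate in $t$. By Lemma 4.2, $p^0$ is comparable to $p^0(0)$ throughout, and (4.2) follows. $\blacksquare$

## 5. Control of the distribution function.

**Lemma 5.1.** *On $\Delta$, $|f(t,x,\cdot)|_k\le C$.*

*Proof of Lemma 5.1.* Fix $T'<T$, and let $N$ be the supremum of $|f|_k$ over $\Delta\cap\{t\le T'\}$. It is finite by Definition 1, and we may assume $N>0$. With $P=N^{1/k}$, throughout this region

$$f(q)\le\min\{1,(P/q^0)^k\}.$$

Take a point $(t,x,p)$ over the region. If $p^0\le P/2$, exclusion gives $(p^0)^kf\le2^{-k}N$.

If $p^0>P/2$, Lemma 4.2 shows that $p^0\ge P/(2C_1)$ along the whole backward characteristic. Lemma 3.3 then applies at each of its points, with $\kappa=2C_1$. Discard the loss term and the factors $1-f$, $1-f_*$, and use Lemmas 3.1, 3.3 and 4.1. This gives

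$$\frac{df}{dt}\le\frac{e^\eta}{p^0}\int Wf'f'_*\,d\omega\,d\mu(q)\le\frac{CN}{(p^0)^k}\,\frac{\mathcal N[f]}{p^0}\le\frac{CNP^{-\varepsilon}}{(p^0)^k}\,(1+\mathcal B).$$

Integrate, using (4.2) and Lemma 4.2. At the point $(t,x,p)$ we obtain

$$(p^0)^kf\le C_1^k\sup_x|f_0|_k+CN^{1-\varepsilon/k}.$$

The two cases together give

$$N\le\max\big\{2^{-k}N,\ C+CN^{1-\varepsilon/k}\big\}.$$

Hence $N\le C$, with $C$ independent of $T'$. $\blacksquare$

## 6. Well-posedness of the Cauchy problem.

There are four steps. The first two contain the local theory, the third proves Theorem 2.2, and the last constructs the solution of Theorem 2.1.

**First step: estimates for derivatives.**

On a periodic slab or a backward triangle, let $U_n(t)$ be the supremum, over the section at time $t$, of

$$\frac1R+\sum_{\phi\in\{\xi,R\}}\sum_{l\le n}\big|\partial_x^l(\phi,\phi_t,\phi_x)\big|+\sum_{|\Gamma|\le n}|\Gamma f|_k .$$

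Let $\mathcal A$ be the algebra of polynomials in $v$ and $1/p^0$. Its elements are bounded, it is stable under each $\Omega_i$, and $[\Omega_i,\Omega_j]=v_i\Omega_j-v_j\Omega_i$. By induction, if $|\Gamma|=n\ge1$, then $[X,\Gamma]f$ is a finite sum of terms

$$a\,(\partial_x^lw)\,\Gamma'f,\qquad a\in\mathcal A,\quad 1\le|\Gamma'|\le n,\quad l+|\Gamma'|\le n+1,$$

where $w$ is $1$ or a first derivative of $\eta$ or $\log r$. For $n\ge2$, no such term has both $l=n$ and $|\Gamma'|=n$.

Furthermore, $X(p^0)^k=k(F\cdot v)(p^0)^k$. Lemma 3.2 estimates $\Gamma(e^\eta Q(f)/p^0)$, in which at most one factor of each term carries $n$ derivatives. Since $k>4$,

$$|\partial_x^lA|+|\partial_x^lB|\le C|\partial_x^lf|_k.$$

Integrate the equation for $(p^0)^k\Gamma f$ along the characteristics, and the differentiated equations (1.5) along $\partial_\pm$. For increasing functions $\Phi_n$ this gives

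$$U_1(t)\le CU_1(0)+\int_0^t\Phi_1(U_1)\,dt', \tag{6.1}$$

$$U_n(t)\le C_nU_n(0)+\int_0^t\Phi_n(U_{n-1})\,U_n\,dt',\qquad n\ge2. \tag{6.2}$$

A bound for $U_1$ on a bounded time interval thus implies bounds for all $U_n$. Derivatives in $t$ are then bounded through the equations.

**Second step: local existence and uniqueness.**

Let regular periodic data be given. Start from $f^0=f_0$ and from functions $\xi^0,R^0$ that are affine in $t$ and take the given data. Define $\xi^{m+1},R^{m+1}$ by (1.5), with the right sides evaluated at stage $m$. Define $f^{m+1}$ by the linear equation

$$X^mf^{m+1}=\frac{e^{\eta^m}}{p^0}\Big((1-f^{m+1})\,Q^+(f^m)-f^{m+1}Q^-(f^m)\Big),$$

always with the given data. Since $Q^\pm(f^m)\ge0$, this scheme preserves $0\le f\le1$. It also preserves the symmetry in $p_\perp$.

The first step applies to the scheme, with integrands that are linear in the norms at stage $m+1$. By induction, on an interval $[0,t_0]$ determined by $U_1(0)$, we have $R^m\ge\frac12\min R(0,\cdot)$ and $U_1^m\le C$. The linear inequalities corresponding to (6.2) then bound each $U_n^m$ on the same interval, uniformly in $m$.

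Let $d_m(t)$ be the supremum in $x$ of $|f^{m+1}-f^m|_k$ plus the absolute values of $\xi^{m+1}-\xi^m$, $R^{m+1}-R^m$ and their first derivatives. We have

$$(X^m-X^{m-1})f^m=\sum_i(F_i^m-F_i^{m-1})\,\Omega_if^m,$$

and $|\Omega_if^m|_k\le C$. With Lemma 3.2 this gives

$$d_m(t)\le C\int_0^t(d_m+d_{m-1})\,dt'.$$

So the iterates converge. By the uniform bounds, the limit is a smooth solution of (1.3), (1.5) with all $U_n$ finite. The same difference estimate holds on backward triangles, and proves uniqueness there.

It remains to verify the constraints. The tensor $\mathcal E=G+\Lambda g-T$ is divergence free, by the Bianchi identity and (1.3). The integrations in $p$ are justified since $k>4$. By (1.5), the surface components and the $h$-trace of $\mathcal E$ vanish. The divergence condition then reduces to

$$\partial_\mp\big(r^2\mathcal E(\partial_\pm,\partial_\pm)\big)=0.$$

These two quantities vanish at $t=0$, hence everywhere, and this is (1.6).

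**Third step: proof of Theorem 2.2.**

By Lemma 5.1, the matter terms in (1.5) and (1.6) are bounded. With Lemma 4.1, it follows that $\square R$ and $\square\xi$ are bounded, and therefore so are the first derivatives of $\xi$. Then (1.6) bounds $\partial_\pm^2R$. Thus $\square\eta$ and all derivatives of $r$ up to order two are bounded.

The other second derivatives of $\eta$ can be avoided by the geodesic deviation device of [RR]. Set

$$Y=\partial_t-\eta_x\Omega_1,\qquad Z=\partial_x-\eta_t\Omega_1.$$

Then $X=Y+v_1Z+\sum_i\tilde F_i\Omega_i$, where the $\tilde F_i$ are linear in $r_t/r$ and $r_x/r$ with coefficients in $\mathcal A$. Moreover,

$$[Y,Z]=-(\square\eta)\,\Omega_1.$$

Consequently $[X,Z]$ and $[X,\Omega_i]$ are combinations of $Z,\Omega_1,\Omega_2,\Omega_3$ with bounded coefficients.

By Lemmas 3.2 and 5.1, the function

$$D(t)=\sup_x\Big(|Zf|_k+\sum_i|\Omega_if|_k\Big)$$

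satisfies $D(t)\le C+C\int_0^tD\,dt'$, and so is bounded. This bounds $|\partial_xf|_k$ as well. Differentiating (1.5) once in $x$ now bounds $U_1$, and (6.2) completes the proof. $\blacksquare$

**Fourth step: global existence.**

Assume the hypotheses of Theorem 2.1. Consider a regular solution on a region $\{0\le t\le H(x)\}$, with $H$ periodic and $1$-Lipschitz. By (1.5), $\square R\ge0$. Therefore, for positive constants $c_0,R_0$ determined by the data,

$$\partial_\pm R\ge c_0,\qquad R\ge R_0+c_0t,\qquad \partial_\pm(tR)\ge R_0. \tag{6.3}$$

In particular, $r$ and $tR$ have timelike gradients.

Let $c_*$ be the supremum of the numbers $c$ for which there is a solution on such a region $\{0\le t\le H_c(x)\}$, with $tR=c$ on the upper boundary. By the second step, $c_*>0$, and these solutions are restrictions of a single solution on the union $\mathcal D$ of the regions.

Suppose that $c_*<\infty$. Then $t$ and $R$ are bounded on $\mathcal D$. We claim that (2.2) holds uniformly for the backward triangles in $\mathcal D$. The lower bound for $r$ is in (6.3). For the volume there are two cases.

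* If $\Lambda=0$, then $\square\xi\le0$, so $\xi$ and $\eta$ are bounded above.
* If $\Lambda>0$, then $\square R\ge2\Lambda R_0e^{2\eta}$, and d'Alembert's formula bounds $\int e^{2\eta}$ in terms of $\sup R$.

Theorem 2.2 now gives uniform bounds of every order on $\mathcal D$. By (6.3), the graphs $H_c$ converge smoothly, as $c\uparrow c_*$, to a spacelike graph. The solution extends regularly up to it.

In the coordinates $u=t-x$, $w=t+x$, this graph has the form $w=\Psi(u)$ with $\Psi'<0$. The new null coordinates $\tilde u=-\Psi(u)$, $\tilde w=w$ preserve the form of the metric and the periodicity. They place the graph at $\tilde t=0$. The frame $(e_0,e_1)$ changes by a smooth boost, so the induced data are regular.

The second step continues the solution beyond the graph. The junction is smooth, because the equations determine all transversal derivatives from the data. This contradicts the definition of $c_*$, so $c_*=\infty$.

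Thus $\mathcal D=\{0\le t<H(x)\}$ with $H=\sup_cH_c$, and it is exhausted by the sets $\{tR\le c\}$, which are compact modulo the period. A future inextendible causal curve leaves each of these sets, so $tR\to\infty$ along it. Since $R\ge c_0t$, it follows that $r\to\infty$. Uniqueness was proved in the second step.

## 7. Geodesic completeness.

The following lemma completes the proof of Theorem 2.1.

**Lemma 7.1.** *In the spacetime constructed in Section 6, every future inextendible causal geodesic has unbounded affine parameter.*

*Proof of Lemma 7.1.* Along the geodesic, $r|p_\perp|$ is constant and $r\ge\sqrt{R_0}$. Hence $m_\perp^2=-g(p,p)+|p_\perp|^2$ is bounded.

In (4.1) we have $\mathcal B\ge0$, and $|\nabla r|^2=-e^{-2\eta}\partial_+r\,\partial_-r<0$ by (6.3). Therefore

$$\frac{d^2r}{d\tau^2}\le\frac{m_\perp^2}{2r}\big(|K|+\Lambda r^2\big)\le Cr.$$

So $r$ is bounded on bounded intervals of $\tau$. Since $r\to\infty$ along the geodesic, $\tau$ is unbounded. $\blacksquare$
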